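# The higher prop of dualizable bicommutative Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bicommutative Hopf algebras with an action of a ring $R$ are the algebras over the prop of matrices over $R$. We determine the higher prop obtained by freely adjoining a dual to its generator. The operations are cospans of two-term complexes, with a trivialization of the relative Euler characteristic in algebraic $K$-theory. It follows that $K(R)$ is the Picard spectrum of the idempotent completion of this prop, and that the higher $K$-groups of $R$ are homotopy groups of its space of closed operations.

## 1. Introduction

The purpose of this paper is to compute the higher prop which governs finite-dimensional bicommutative Hopf algebras. A prop describes an algebraic structure by operations with several inputs and several outputs. Unlike an operad, it can describe a Hopf algebra. It can also express finite-dimensionality, through an evaluation $x\otimes x^\vee\to \mathbf 1$ and a coevaluation $\mathbf 1\to x^\vee\otimes x$. Once these are present there are closed operations $\mathbf 1\to\mathbf 1$, such as traces, which are the numerical invariants of the structure.

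Hackney and Robertson [HR] constructed a model structure on simplicial colored props, and theories based on symmetric monoidal $\infty$-categories followed [HK, BS]. In such a theory generators and relations are imposed by homotopy pushouts, and one wants to know the resulting spaces of operations. This is difficult: the analysis of one family of pushouts occupies most of [HR]. The pushout which concerns us adjoins a dual to each color. For the free prop on one color it gives the one-dimensional bordism category [Lu, Ha1]. For props freely generated by a category there are formulas of Kelly and Laplaza [KL] and, in the higher setting, of Barkan and Steinebrunner (see [Ra]).

We compute this pushout for the prop $\mathrm{Mat}_R$ of matrices over a ring or connective ring spectrum $R$, and more generally for every additive $\infty$-category. The result $\mathrm{Mat}_R^{\mathrm{rig}}$ is the higher prop of dualizable bicommutative Hopf algebras with an $R$-action. Its space of operations with $m$ inputs and $n$ outputs is

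$$\big\{\,R^m\to W\leftarrow R^n,\ \text{ together with a path } [W]\simeq [R^n] \text{ in } K(R)\,\big\},$$

where $W$ ranges over two-term complexes of finitely generated projective modules. We deduce an equivalence of connective spectra and isomorphisms

$$K(R)\simeq \operatorname{Pic}\big((\mathrm{Mat}_R^{\mathrm{rig}})^\natural\big),\qquad \pi_n\big(\operatorname{End}(\mathbf 1),\mathrm{id}\big)\cong K_{n+1}(R)\quad (n\geq 1),$$

where $\natural$ denotes idempotent completion. Algebraic $K$-theory is usually obtained by discarding the non-invertible matrices and adjoining inverses for the direct sum. The theorem says that it is also obtained by keeping all matrices and adjoining duals. For the sphere spectrum, Waldhausen's $A(*)$ is therefore the space of all ways to attach an invertible object naturally to a dualizable bicommutative Hopf algebra.

There are several antecedents for ordinary props. The relation between matrices and Hopf algebras is treated in [Pi, BSZ]. Bonchi, Sobociński and Zanasi [BSZ] present spans and cospans of matrices over a principal ideal domain by a pair of interacting Hopf algebras; see also [DD]. There the Frobenius structures are part of the data, whereas we assume only the property of dualizability. Corollary 4.5 shows that the coherent form of the extra data is a nullhomotopy of a map out of $K(R)$. Jeandel [Je], following Hillman, relates the traced prop of matrices over $\mathbb N$ to flow equivalence, which we meet on $\pi_0$ in Example 4.8.

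Our starting point is the theorem of Larson and Sweedler [LS] that a finite-dimensional Hopf algebra is Frobenius, in the twisted form of [Ta, BKLT, Ro]. Cospans were used as a model for $K$-theory by Raptis and Steimle [RS1]. Decorating correspondences by paths in $K$-theory is an idea from [EHKSY], and universal properties of spans have been used to organize coherent transfers by Harpaz [Ha2]. To our knowledge, neither the computation of $\mathrm{Mat}_R^{\mathrm{rig}}$ nor the resulting description of $K$-theory has appeared before. The argument uses both commutativity and cocommutativity, and we make no claim about general Hopf algebras.

### 1.1. Organization

Sections 2 and 3 set up the two sides of the comparison. The first defines the rigid envelope of a prop, and the second defines the category of twisted cospans.

In section 4 we state the main theorem and deduce it from Proposition 4.2. That proposition concerns functors of module categories, so we never have to construct a symmetric monoidal functor out of cospans by hand. We then compute the Picard spectrum in 4.2 and the closed operations in 4.3.

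The remaining sections prove Proposition 4.2. Section 5 establishes the Larson–Sweedler theorem in the form we need. Section 6 shows that the transfers along a single two-term complex are classified by an invertible object. Section 7 shows that nondegenerate transfers form a local system on Waldhausen's $S$-construction, which accounts for the appearance of $K$-theory.

## 2. Props and duals

From now on *category* means $\infty$-category. We pass to a larger universe when forming colimits of large categories.

For a small category $\mathcal X$ we write $y:\mathcal X\to\mathcal P(\mathcal X)$ for the Yoneda embedding and $\mathcal X^\natural$ for the idempotent completion. If $\mathcal X$ is symmetric monoidal, then so are $\mathcal P(\mathcal X)$ and $\mathcal X^\natural$. A symmetric monoidal functor $f$ extends to a colimit-preserving symmetric monoidal functor $f_!$ on presheaves [HA, 4.8.1]. A symmetric monoidal category is *rigid* if all its objects are dualizable. The invertible objects of a symmetric monoidal category form a grouplike $E_\infty$-space $\operatorname{Pic}$, which we identify with a connective spectrum.

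A *module* over a symmetric monoidal category $\mathcal V$ is a category with a $\mathcal V$-action. Morphisms of modules are called *linear* functors. They form a category $\operatorname{Fun}_{\mathcal V}$ with maximal subgroupoid $\operatorname{Map}_{\mathcal V}$. Colimits of modules are computed on underlying categories.

### 2.1. The prop of matrices

By a *higher prop* we mean a small symmetric monoidal category with a family of objects, the *colors*, such that every object is equivalent to a tensor product of colors. Its algebras are the symmetric monoidal functors out of it.

Let $R$ be a connective $E_1$-ring. The finitely generated free $R$-modules, under direct sum, form a one-colored prop $\mathrm{Mat}_R$. Its idempotent completion is the category of finitely generated projective modules.

The monoidal structure of $\mathrm{Mat}_R$ is cartesian. An algebra in $\mathcal D$ is therefore a product-preserving functor from $\mathrm{Mat}_R$ to cocommutative coalgebras in $\mathcal D$, that is, an $R$-module object in coalgebras. When $R$ is the sphere spectrum this is a grouplike $E_\infty$-monoid in coalgebras [GGN], in other words a bicommutative Hopf algebra.

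### 2.2. Adjoining duals

The cobordism hypothesis in dimension one [Lu, Ha1] says that symmetric monoidal functors $\mathrm{Bord}^{\mathrm{or}}_1\to\mathcal D$ correspond to dualizable objects of $\mathcal D$.

**Definition 2.1.** The *rigid envelope* $\mathcal T^{\mathrm{rig}}$ of a higher prop $\mathcal T$ is the pushout, in symmetric monoidal categories, which attaches one copy of $\mathrm{Bord}^{\mathrm{or}}_1$ to each color along the positively oriented point.

Thus restriction identifies $\operatorname{Map}^\otimes(\mathcal T^{\mathrm{rig}},\mathcal D)$ with the union of those components of $\operatorname{Map}^\otimes(\mathcal T,\mathcal D)$ whose functors have dualizable values. This universal property has three immediate consequences. The rigid envelope is independent of the choice of colors, its objects are of the form $a\otimes b^\vee$ with $a,b\in\mathcal T$, and

$$(\mathcal T^{\mathrm{rig}})^\natural\simeq\big((\mathcal T^\natural)^{\mathrm{rig}}\big)^\natural.\tag{1}$$

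**Lemma 2.2.** *If $\mathcal N$ is a $\mathcal T^{\mathrm{rig}}$-module, then evaluation at the unit is an equivalence $\operatorname{Map}_{\mathcal T}(\mathcal T^{\mathrm{rig}},\mathcal N)\to\mathcal N^\simeq$.*

*Proof.* Write $\mathcal R=\mathcal T^{\mathrm{rig}}$. By the universal property, $\mathcal T\to\mathcal R$ is an epimorphism of symmetric monoidal categories. Pushouts of these are relative tensor products, so $\mathcal R\otimes_{\mathcal T}\mathcal T\to\mathcal R\otimes_{\mathcal T}\mathcal R$ is an equivalence. Now apply $\operatorname{Map}_{\mathcal R}(-,\mathcal N)$. ∎

## 3. A review of cospans and $K$-theory

Fix a small additive category $\mathcal A$, symmetric monoidal under direct sum. In view of (1), we assume that $\mathcal A$ is idempotent complete.

### 3.1. Two-term complexes

Additive functors from $\mathcal A^{\mathrm{op}}$ to spectra form a stable category, in which all fibers and suspensions below are taken. Let $\mathcal V$ be its full subcategory of connective objects, again symmetric monoidal under direct sum. It contains $\mathcal A$ and is freely generated by $\mathcal A$ under sifted colimits [HTT, 5.5.8; GGN].

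For $P\in\mathcal A$, the mapping spectrum $\hom(P,X)=X(P)$ preserves colimits in $X\in\mathcal V$ and is connective. In particular

$$\pi_0\operatorname{Map}(P,\Sigma X)=0\qquad (P\in\mathcal A,\ X\in\mathcal V),\tag{2}$$

so every cofiber sequence $X\to W\to P$ in $\mathcal V$ splits.

A *two-term complex* is an object $C$ which admits a *presentation*, meaning a cofiber sequence $Q\to P\to C$ with $P,Q\in\mathcal A$. The two-term complexes form a full subcategory $\mathcal W\subset\mathcal V$.

**Lemma 3.1.** *Let $C\in\mathcal W$.*

1. *If $P'\in\mathcal A$ and $P'\to C$ has connective fiber, then this fiber lies in $\mathcal A$.*
2. *The cofiber of any map from an object of $\mathcal A$ to $C$ lies in $\mathcal W$, and $\mathcal W$ is closed under extensions.*
3. *The functor $X\mapsto\operatorname{Map}(C,\Sigma X)$ on $\mathcal V$ preserves sifted colimits.*

*Proof.* Choose a presentation $Q\to P\to C$.

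(1) Let $F$ be the fiber. Both projections from $P'\times_CP$ split by equation (2), so $F\oplus P\simeq Q\oplus P'$. The claim follows since $\mathcal A$ is closed under retracts.

(2) A map $P'\to C$ lifts to $P$, and its cofiber is then the cofiber of $Q\oplus P'\to P$. Next let $C'\to E\to C$ be an extension, and let $Q'\to P'\to C'$ be a presentation. Lift $P\to C$ to $E$. The fiber of $P'\oplus P\to E$ is an extension of $Q$ by $Q'$, and so lies in $\mathcal A$.

(3) The spectrum $\hom(C,\Sigma X)$ is the cofiber of $X(P)\to X(Q)$. It is therefore connective and preserves colimits in $X$. The functor $\Omega^\infty$ preserves sifted colimits of connective spectra. ∎

### 3.2. Cospans

Call a map $Y\to W$ in $\mathcal V$ a *cofibration*, written $Y\rightarrowtail W$, if $W/Y\in\mathcal W$. Cofibrations are closed under composition, pushout and direct sum. Hence there is a symmetric monoidal category $\mathcal B$ with the same objects as $\mathcal V$, whose morphisms from $X$ to $Y$ are the cospans

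$$X\to W\leftarrowtail Y,$$

composed by pushout [HHLN]. A morphism is invertible exactly when both legs are. We call it *forward* if its right leg is invertible and *backward* if its left leg is. The forward and backward morphisms form a factorization system.

Let $\mathcal C\subset\mathcal B$ be the full subcategory on the objects of $\mathcal A$. By Lemma 3.1(2), its morphisms are all cospans $P\to W\leftarrow Q$ with $W\in\mathcal W$. The category $\mathcal C$ is rigid. Indeed, the fold map gives cospans $P\oplus P\to P\leftarrowtail 0$ and $0\to P\leftarrowtail P\oplus P$ which make $P$ self-dual. Composing these shows that

$$\operatorname{tr}\big(P\xrightarrow{\,i\,}W\xleftarrow{\,o\,}P\big)=\big(0\to\operatorname{cofib}(i-o)\leftarrow 0\big).\tag{3}$$

Let $N_n$ be the category whose objects are chains $W_0\leftarrowtail W_1\leftarrowtail\dots\leftarrowtail W_n$ and whose morphisms are the natural transformations all of whose squares are pushouts. Equivalently, $N_n\subset\operatorname{Fun}([n],\mathcal B)$ consists of the chains of backward morphisms and the transformations with forward components. Note that $N_0=\mathcal V$.

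For a simplicial object $X$ in categories, write

$$\|X\|=\int^{[n]\in\Delta}X_n\times[n].$$

The following is a form of a theorem of Liu and Zheng [LZ]; see also [RS2]. We include a short proof.

**Proposition 3.2.** *The evaluation functor $\epsilon:\|N\|\to\mathcal B$ is an equivalence.*

*Proof.* The second description of $N$ makes sense for any category $\mathcal X$ with a factorization system, and gives a natural functor $\epsilon:\|N(\mathcal X)\|\to\mathcal X$. As a bisimplicial space, $N(\mathcal X)$ consists of the maps of factorization systems $[m]\times[n]\to\mathcal X$.

The functor $\epsilon$ is an equivalence for $\mathcal X=[m]\times[n]$, since $N(\mathcal X)$ is then representable. It is also an equivalence for the arrow category $\operatorname{Ar}[k]$, since both sides are obtained by gluing the rectangles $[0,i]\times[i,k]$ one at a time.

The category $\operatorname{Ar}[k]$ is the free factorization system on $[k]$ (see [Ju, §3]). Each simplex $[k]\to\mathcal X$ therefore determines a functor

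$$[k]\to\operatorname{Ar}[k]\simeq\|N(\operatorname{Ar}[k])\|\to\|N(\mathcal X)\|.$$

These assemble to a natural section $\sigma$ of $\epsilon$. Finally, $\|N(\mathcal X)\|$ is the colimit of the categories $\|N([m]\times[n])\|$ over all maps of factorization systems $[m]\times[n]\to\mathcal X$. By naturality, $\sigma\epsilon$ is a colimit of equivalences. ∎

### 3.3. Twisting by $K$-theory

Let $S$ be Waldhausen's simplicial space [Wa] for $\mathcal W$. We index it so that a point of $S_n$ is a coherent system of cofiber sequences $C_{jk}\to C_{ik}\to C_{ij}$ for $i\le j\le k$. Put $K=\Omega|S|$. A two-term complex $C$ is an edge of $S$, and so defines a point $[C]\in K$.

**Proposition 3.3.** *The inclusion $\mathcal A\subset\mathcal W$ induces an equivalence $K(\mathcal A)\simeq K$, where $K(\mathcal A)$ is the connective $K$-theory of $\mathcal A$ with its split exact structure.*

*Proof.* This is an instance of Quillen's resolution theorem, and follows from two results of [SW]. The first says that an exact category has the same connective $K$-theory as its stable envelope. The second is Keller's criterion: an extension-closed subcategory $\mathcal U$ induces a fully faithful functor on stable envelopes if every admissible epimorphism onto an object of $\mathcal U$ becomes an admissible epimorphism of $\mathcal U$ after a precomposition.

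The criterion applies to $\mathcal A\subset\mathcal W$, because the epimorphisms in question split. The functor on stable envelopes is essentially surjective, because every object of $\mathcal W$ has a presentation. ∎

The quotients $C_{ij}=W_i/W_j$ define a simplicial map $N\to S$, and hence a functor

$$\chi:\mathcal B\simeq\|N\|\to\|S\|\to|S|.$$

It sends $X\to W\leftarrowtail Y$ to the loop $[W/Y]$.

These constructions are natural in the category with cofibrations $\mathcal V$, and they preserve finite products. Direct sum makes $\mathcal V$ a commutative monoid among categories with cofibrations. Hence $\chi$ is symmetric monoidal, and $N_\bullet\to\operatorname{Fun}([\bullet],\mathcal B)$ is a map of simplicial symmetric monoidal categories over $|S|$.

**Definition 3.4.** The symmetric monoidal categories of *twisted cospans* are

$$\widetilde{\mathcal B}=\mathcal B\times_{|S|}*,\qquad \widetilde{\mathcal C}=\mathcal C\times_{|S|}*.$$

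An object is a pair $(X,\xi)$ with $\xi\in K$. We orient loops so that a morphism $(X,\xi)\to(Y,\eta)$ is a cospan $X\to W\leftarrowtail Y$ together with a path $\xi+[W/Y]\simeq\eta$. Since $S_0$ is a point, $X\mapsto(X,0)$ is a symmetric monoidal functor $\mathcal V\to\widetilde{\mathcal B}$. For $P\in\mathcal A$, the cospan $P\xrightarrow{=}P\leftarrowtail 0$ defines morphisms

$$\lambda_P:(P,\xi)\to(0,\xi+[P]).$$

**Lemma 3.5.** *The category $\widetilde{\mathcal C}$ is rigid, and the projection $\widetilde{\mathcal C}\to\mathcal C$ is conservative. Every object of $\widetilde{\mathcal C}$ is a retract of some $(P,0)\otimes(Q,0)^\vee$.*

*Proof.* A limit of rigid categories is rigid [HA, 4.6.1.11], and conservative functors are stable under pullback.

Lift the cospan $0\to0\leftarrowtail P$ to a morphism with target $(P,0)$. Its composite with $\lambda_P$ has apex $0$, and so is invertible. Thus $(0,[P])$ is a retract of $(P,0)$. Dually, $(0,-[Q])$ is a retract of $(Q,0)^\vee$. Every class in $\pi_0K$ has the form $[P]-[Q]$, and $(P',\xi)\simeq(P',0)\otimes(0,\xi)$, so the last claim follows. ∎

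## 4. The rigid envelope of an additive category

Since $\widetilde{\mathcal C}$ is rigid, the functor $P\mapsto(P,0)$ extends uniquely to a symmetric monoidal functor

$$\Phi:\mathcal A^{\mathrm{rig}}\to\widetilde{\mathcal C}.$$

**Main Theorem.** *Let $\mathcal A$ be a small idempotent complete additive category. The functor $\Phi$ is fully faithful and induces an equivalence on idempotent completions. In particular, for $P,Q\in\mathcal A$, the space $\operatorname{Map}_{\mathcal A^{\mathrm{rig}}}(P,Q)$ is the space of cospans $P\to W\leftarrow Q$, with $W$ a two-term complex, together with a path $[W]\simeq[Q]$ in $K(\mathcal A)$.*

By (1), this includes the formula for $\mathrm{Mat}_R^{\mathrm{rig}}$ in the introduction. The operations which involve the dual color are obtained from these by exchanging inputs and outputs.

### 4.1. Frobenius functors and proof of the main theorem

Let $\mathcal D$ be a presentably symmetric monoidal category, and let $H:\mathcal A\to\mathcal D$ be a symmetric monoidal functor with dualizable values. It extends uniquely to a symmetric monoidal functor $\mathcal V\to\mathcal D$ which preserves sifted colimits [HA, 4.8.1.10]. We write this extension as $X\mapsto H_X$, and use it to make $\mathcal D$ a $\mathcal V$-module.

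The monoidal structure on $\mathcal V$ is cocartesian. Hence each $H_X$ is an augmented commutative algebra, and $H$ takes pushouts to relative tensor products.

**Definition 4.1.** Let $B$ be a dualizable commutative algebra. A map $B\otimes m\to m'$ is *nondegenerate* if the composite $B\otimes B\otimes m\to B\otimes m\to m'$ is adjoint to an equivalence $B\otimes m\to B^\vee\otimes m'$.

A $\mathcal V$-linear functor $F:\widetilde{\mathcal B}\to\mathcal D$ is *Frobenius* if

$$F(\lambda_P):H_P\otimes F(0,\xi)\to F(0,\xi+[P])$$

is nondegenerate for all $P\in\mathcal A$ and $\xi\in K$.

Symmetric monoidal functors preserve nondegenerate maps. The main work of the paper is the next statement, which is proved in sections 5–7.

**Proposition 4.2.** *Evaluation at $(0,0)$ is an equivalence from the space of Frobenius functors $\widetilde{\mathcal B}\to\mathcal D$ to $\mathcal D^\simeq$.*

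We will compare the functors it produces with the restricted Yoneda functor $r:\widetilde{\mathcal B}\to\mathcal P(\widetilde{\mathcal C})$.

**Lemma 4.3.** *The functor $r$ is symmetric monoidal, and $r|_{\mathcal V}$ preserves sifted colimits. With respect to $H=r|_{\mathcal V}$, the functor $r$ is Frobenius.*

*Proof.* A cospan $P\to W\leftarrowtail X$ amounts to a two-term complex $C=W/X$, a map $\delta:C\to\Sigma X$, a map $g:P\to C$, and a nullhomotopy of $\delta g$. Therefore, naturally in $X\in\mathcal V$,

$$\operatorname{Map}_{\mathcal B}(P,X)\simeq\operatorname*{colim}_{(C,g)}\operatorname{Map}(\operatorname{cofib}(g),\Sigma X),$$

where the colimit is over the space of pairs $(C,g)$. For $P\in\mathcal A$, this functor preserves sifted colimits by Lemma 3.1(2) and (3).

The space $r(X,\eta)(P,\xi)$ is a fiber of the map $\operatorname{Map}_{\mathcal B}(P,X)\to K$ induced by $\chi$. The target is constant in $X$, and colimits of spaces are universal. So $X\mapsto r(X,\eta)$ preserves sifted colimits.

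The functor $r$ is lax symmetric monoidal, being a Yoneda embedding followed by the right adjoint of a symmetric monoidal functor. On $\widetilde{\mathcal C}$ it is the symmetric monoidal functor $y$. Thus it preserves the unit, and the structure map

$$r(X,\xi)\otimes r(Y,\eta)\to r(X\oplus Y,\xi+\eta)$$

is an equivalence for $X,Y\in\mathcal A$. Both sides preserve sifted colimits in $X$ and in $Y$, so it is always an equivalence.

It remains to check that $\lambda_P$ is nondegenerate in $\widetilde{\mathcal C}$. By conservativity we may do so in $\mathcal C$. There the associated pairing is $P\oplus P\to P\leftarrowtail0$, which is the evaluation of the self-duality of $P$. ∎

*Proof of the Main Theorem, assuming Proposition 4.2.* Put $\mathcal R=\mathcal A^{\mathrm{rig}}$. Apply Proposition 4.2 to the composite $H:\mathcal A\to\mathcal R\to\mathcal P(\mathcal R)$. We obtain a Frobenius functor $\Psi:\widetilde{\mathcal B}\to\mathcal P(\mathcal R)$ with $\Psi(0,0)\simeq\mathbf 1$. Consider

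$$\mathcal R\xrightarrow{\ \Phi\ }\widetilde{\mathcal C}\xrightarrow{\ \Psi\ }\mathcal P(\mathcal R)\xrightarrow{\ \Phi_!\ }\mathcal P(\widetilde{\mathcal C}).$$

The composite $\Psi\Phi$ is $\mathcal A$-linear and sends the unit to the unit. By Lemma 2.2 it is equivalent to the Yoneda embedding of $\mathcal R$.

The symmetric monoidal functors $\Phi_!H$ and $r|_{\mathcal V}$ preserve sifted colimits and agree on $\mathcal A$, so they agree on $\mathcal V$. Thus $\Phi_!\Psi$ and $r$ are Frobenius functors for the same action, with the same value at $(0,0)$. By Proposition 4.2 they are equivalent. In particular, $\Phi_!\Psi$ restricts to the Yoneda embedding of $\widetilde{\mathcal C}$.

Both composites of consecutive functors in the display are therefore fully faithful. The two-out-of-six property, applied to mapping spaces, shows that $\Phi$ is fully faithful. The assertion about idempotent completions now follows from Lemma 3.5. ∎

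### 4.2. $K$-theory is a Picard spectrum

**Theorem 4.4.** *The assignment $\xi\mapsto(0,\xi)$ is an equivalence of connective spectra*

$$K(\mathcal A)\simeq\operatorname{Pic}\big((\mathcal A^{\mathrm{rig}})^\natural\big).$$

*Proof.* The functor $\chi$ extends to $\mathcal C^\natural$. The category $\mathcal C^\natural\times_{|S|}*$ is idempotent complete, so it contains $\widetilde{\mathcal C}^\natural\simeq(\mathcal A^{\mathrm{rig}})^\natural$ as a full subcategory. Its Picard space is $\operatorname{Pic}(\mathcal C^\natural)\times_{|S|}*$. It therefore suffices to prove that $\operatorname{Pic}(\mathcal C^\natural)$ is contractible. The automorphism space of the unit $0\in\mathcal C$ is contractible, so we need only show that every invertible object $Z$ is equivalent to $0$.

Write $Z$ as a retract of some $P\in\mathcal A$, with idempotent $e=(P\xrightarrow{i}W\xleftarrow{o}P)$. The scalar $\operatorname{tr}(e)=\dim Z$ is invertible. By (3), the map $i-o$ is then an equivalence. We use it to identify $W$ with $P$, so that $i-o=1$.

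The symmetry of $Z\otimes Z$ is an automorphism of an invertible object, and so is homotopic to the identity. Hence $e\otimes e$ is unchanged by composition with the symmetry of $P\otimes P$. This means that there is an automorphism $\theta$ of $W\oplus W$ such that, in the homotopy category,

$$\theta\begin{pmatrix}i&0\\0&i\end{pmatrix}=\begin{pmatrix}i&0\\0&i\end{pmatrix},\qquad \theta\begin{pmatrix}o&0\\0&o\end{pmatrix}=\begin{pmatrix}0&o\\o&0\end{pmatrix}.$$

The upper left entry $u$ of $\theta$ satisfies $ui=i$ and $uo=0$. Thus $u=u(i-o)=i$, and so $i^2=i$.

Homotopy idempotents split in a stable category with countable sums, and $\mathcal A$ is closed under retracts. So $P\simeq P_1\oplus P_2$ with $i=1\oplus0$ and $o=0\oplus(-1)$. Then $e\simeq ba$, where

$$a=(P\to P_1\leftarrowtail0),\qquad b=(0\to P_2\leftarrowtail P).$$

The other composite $ab$ has apex $P_2\amalg_PP_1\simeq0$, so it is the identity. Both $Z$ and $0$ split $e$ in the homotopy category, and hence $Z\simeq0$. ∎

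Let $\mathcal D$ be any idempotent complete symmetric monoidal category. By the Main Theorem, a symmetric monoidal functor $H:\mathcal A\to\mathcal D$ with dualizable values extends uniquely to $\widetilde{\mathcal C}$. It thus determines a map of spectra

$$J_H:K(\mathcal A)\to\operatorname{Pic}(\mathcal D).$$

**Corollary 4.5.**

1. *The space of rules which assign an invertible object of $\mathcal D$ to each such $H$, naturally in $\mathcal D$, is $K(\mathcal A)$. The point $\xi$ corresponds to the rule $H\mapsto J_H(\xi)$.*
2. *The space $\operatorname{Map}^\otimes(\mathcal C,\mathcal D)$ is the space of such functors $H$ together with a nullhomotopy of $J_H$.*

*Proof.* Part (1) is Theorem 4.4 and the Yoneda lemma.

For (2), the pushout of $*\leftarrow K\to\widetilde{\mathcal C}$ in symmetric monoidal categories is the realization of the bar construction $\widetilde{\mathcal C}\times K^\bullet$. This simplicial object is the pullback along $\chi$ of the Čech nerve of $*\to|S|$. Since $|S|$ is connected, its realization is $\mathcal C$. ∎

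**Example 4.6.** The object $J_H[P]$ is the target of a nondegenerate form on $H_P$.

For a commutative ring $k$, let $H_P$ be the exterior algebra on $P$, in graded $k$-modules with the Koszul sign rule. Then $J_H[P]$ is the graded determinant line of $P$.

For $R=\mathbb Z$, let $H_P=\Sigma^\infty_+(P\otimes\mathbb R/\mathbb Z)$ in spectra. Then Atiyah duality gives $J_H[P]\simeq S^{P\otimes\mathbb R}$.

### 4.3. Closed operations

Taking $P=Q=0$ in the Main Theorem gives the following.

**Corollary 4.7.** *In $\mathcal A^{\mathrm{rig}}$ there is a fiber sequence of $E_\infty$-spaces*

$$\operatorname{End}(\mathbf 1)\longrightarrow\mathcal W^\simeq\xrightarrow{\ [-]\ }K(\mathcal A).$$

*The invertible closed operations are those lying over $0\in\mathcal W$, and they form the space $\Omega K(\mathcal A)$.* ∎

**Example 4.8.** Let $R=\mathbb Z$. A two-term complex with trivial class in $K_0$ has the form $W=M\oplus\Sigma\mathbb Z^r$, where $M$ is a finitely generated abelian group of rank $r$. The components of $\operatorname{End}(\mathbf 1)$ above $W$ correspond to the cokernel of

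$$\pi_0\operatorname{Aut}(W)\to K_1(\mathbb Z)=\{\pm1\}.$$

This map is onto if $r>0$. It is trivial if $r=0$, because then $W\otimes\mathbb Q\simeq0$ and $K_1(\mathbb Z)\subset K_1(\mathbb Q)$. So the components are indexed by finitely generated abelian groups, with a sign attached to each finite one.

By (3), the trace of a matrix $f$ has $M=\operatorname{coker}(1-f)$. The exterior algebra evaluates this trace to $\det(1-f)$, which detects the sign. These are the flow equivalence invariants of Franks [Fr]. The higher homotopy is invisible to ordinary props; for instance, $\pi_2(\operatorname{End}(\mathbf 1),\mathrm{id})\cong K_3(\mathbb Z)\cong\mathbb Z/48$.

**Remark 4.9.** In a simplicial prop in the sense of Adams and Mac Lane, the closed operations form a simplicial commutative monoid. The Hopf map therefore acts trivially on the homotopy groups of its spectrum of units. In $K_*(\mathbb Z)$, the Hopf map sends $-1\in K_1$ to the nonzero symbol $\{-1,-1\}\in K_2$. So $\mathrm{Mat}_{\mathbb Z}^{\mathrm{rig}}$ is not equivalent to such a strict prop, and it matters that Definition 2.1 is made in symmetric monoidal $\infty$-categories.

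## 5. Frobenius forms on Hopf algebras

For the rest of the paper, $\mathcal D$ and $H$ are as in 4.1. We write $\operatorname{Hom}$ for internal mapping objects.

**Definition 5.1.** Let $B\to B'$ be a map of commutative algebras in $\mathcal D$. A $B$-module map $\tau:B'\otimes m\to B\otimes m'$ is *nondegenerate* if its adjoint

$$B'\otimes m\to\operatorname{Hom}_B(B',B\otimes m')$$

is an equivalence of $B'$-modules.

For $B=\mathbf 1$ and $B'$ dualizable, this agrees with Definition 4.1.

**Lemma 5.2.** *Let $B\to B'\to B''$ be maps of commutative algebras. Let $\tau:B''\otimes m_0\to B'\otimes m_1$ be a $B'$-module map, and let $\tau':B'\otimes m_1\to B\otimes m_2$ be a nondegenerate $B$-module map. Then $\tau$ is nondegenerate if and only if $\tau'\tau$ is.*

*Proof.* The adjoint of $\tau'\tau$ is the adjoint of $\tau$ followed by the equivalence

$$\operatorname{Hom}_{B'}(B'',B'\otimes m_1)\to\operatorname{Hom}_{B'}\big(B'',\operatorname{Hom}_B(B',B\otimes m_2)\big)\simeq\operatorname{Hom}_B(B'',B\otimes m_2).\qquad∎$$

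Next is the Larson–Sweedler theorem. We prove it directly, since the usual proof splits an idempotent, and idempotents in the homotopy category of $\mathcal D$ need not split.

**Proposition 5.3.** *For each $P\in\mathcal A$ there is an invertible object $\omega_P\in\mathcal D$ and an equivalence of $H_P$-modules $H_P^\vee\simeq H_P\otimes\omega_P$.*

*Proof.* Put $B=H_P$. For a map $f$ in $\mathcal A$, write $f_\sharp$ for extension of scalars along $H(f)$. Let $i_1,i_2:P\to P\oplus P$ be the inclusions.

Regard $H_{P\oplus P}=B\otimes B$ as a $B$-algebra through $i_2$, and consider the $B\otimes B$-module

$$D=\operatorname{Hom}_B(B\otimes B,B)\simeq B^\vee\otimes B\simeq(i_1)_\sharp B^\vee.$$

Since $\mathcal A$ is additive, there is an automorphism $\sigma$ of $P\oplus P$ with $\sigma i_2=i_2$ and $\sigma i_1=i_1+i_2$. It induces an automorphism of this $B$-algebra, so $\sigma_\sharp D\simeq D$. In other words,

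$$(i_1+i_2)_\sharp B^\vee\simeq(i_1)_\sharp B^\vee.$$

Extending scalars along the second projection gives $B^\vee\simeq B\otimes\omega_P$, where $\omega_P=\mathbf 1\otimes_BB^\vee$.

The unit $\mathbf 1$ is a retract of $B$. Hence $\omega_P$ is a retract of $B^\vee$, and so is dualizable. Dualizing the equivalence just found gives equivalences of $B$-modules

$$B\simeq B^\vee\otimes\omega_P^\vee\simeq B\otimes\omega_P\otimes\omega_P^\vee.$$

Extending scalars along $B\to\mathbf 1$ shows that $\omega_P\otimes\omega_P^\vee\simeq\mathbf 1$. ∎

**Corollary 5.4.** *For any map $Q\to P$ in $\mathcal A$ there is an equivalence of $H_P$-modules, natural in $m\in\mathcal D$,*

$$\operatorname{Hom}_{H_Q}(H_P,H_Q\otimes m)\simeq H_P\otimes\omega_P\otimes\omega_Q^{-1}\otimes m.$$

*Proof.* By Proposition 5.3, the $H_Q$-module $H_Q\otimes m$ is the coinduced module $\operatorname{Hom}(H_Q,\omega_Q^{-1}\otimes m)$. The left side is therefore $\operatorname{Hom}(H_P,\omega_Q^{-1}\otimes m)$. Apply Proposition 5.3 once more. ∎

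## 6. Transfers along a single complex

Fix $C\in\mathcal W$. The algebra $H_C$ need not be dualizable, so section 5 does not apply to it directly. We consider instead maps which are natural in all extensions of $C$.

Let $\mathcal E_C$ be the fiber of $N_1\to S_1$ over $C$. Its objects are the cofiber sequences $e=(X\rightarrowtail W\to C)$. Rotating them identifies $\mathcal E_C$ with the category of connective objects $X$ under $\Sigma^{-1}C$.

The category $\mathcal V$ acts on $\mathcal E_C$ by adding a summand to both $X$ and $W$. The functors $s,t:\mathcal E_C\to\mathcal V$ given by $s(e)=W$ and $t(e)=X$ are linear. We identify an object $m\in\mathcal D$ with the linear functor $X\mapsto H_X\otimes m$ on $\mathcal V$.

**Definition 6.1.** A *transfer along $C$* from $m$ to $m'$ is a morphism $\tau:s^*m\to t^*m'$ in $\operatorname{Fun}_{\mathcal V}(\mathcal E_C,\mathcal D)$.

We first explain how the components of $\tau$ become module maps. The unit $0\in\mathcal V$ is initial. Hence $\mathcal V\simeq\mathcal V_{0/}$ acts on every slice $\mathcal E_{e/}$ of a $\mathcal V$-module, naturally in $\mathcal E$ and $e$.

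The slice $\mathcal V_{X/}$ is the category of modules over the commutative algebra $X$. By [HA, 4.8.4.1], evaluation at $X$ is therefore an equivalence

$$\{\text{linear functors }\mathcal V_{X/}\to\mathcal D\text{ preserving geometric realizations}\}\simeq\operatorname{Mod}_{H_X}(\mathcal D).\tag{4}$$

Given $X\to X'$, precomposition with the forgetful functor $\mathcal V_{X'/}\to\mathcal V_{X/}$ corresponds to extension of scalars. Precomposition with the pushout functor $\mathcal V_{X/}\to\mathcal V_{X'/}$ corresponds to restriction of scalars.

For $e=(X\rightarrowtail W\to C)$, the functor $t$ identifies $(\mathcal E_C)_{e/}$ with $\mathcal V_{X/}$, and $s$ becomes the pushout functor to $\mathcal V_{W/}$. By (4), the restriction of a transfer to this slice is thus a map of $H_X$-modules

$$\tau_e:H_W\otimes m\to H_X\otimes m'.$$

**Lemma 6.2.** *Let $\mathcal E$ be a $\mathcal V$-module with binary coproducts, and let $e$ be an object which admits a map to every object. Let $e^n$ be the coproduct of $n+1$ copies of $e$. Then $\mathcal E$ is the colimit of the simplicial module $\mathcal E_{e^\bullet/}$.*

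*Proof.* The fibers of the left fibrations $\mathcal E_{e^\bullet/}\to\mathcal E$ over an object $f$ form the Čech nerve of the nonempty space $\operatorname{Map}(e,f)$. Its realization is contractible. Passing from a space-valued functor to the total category of its left fibration preserves colimits, which gives the result. ∎

**Proposition 6.3.** *There is an autoequivalence $\Theta_C$ of $\mathcal D$ and a natural equivalence*

$$\{\text{transfers along }C\text{ from }m\text{ to }m'\}\simeq\operatorname{Map}(m,\Theta_Cm'),\qquad\tau\mapsto\tau^\flat.$$

*If $e=(Q\rightarrowtail P\to C)$ is any presentation, then $\tau^\flat$ is an equivalence if and only if $\tau_e$ is nondegenerate.*

*Proof.* Fix a presentation $e$. The fiber of $\Sigma^{-1}C\to Q$ is $\Sigma^{-1}P$. By (2), every map from $\Sigma^{-1}C$ to a connective object factors through $Q$. So $e$ maps to every object of $\mathcal E_C$.

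Binary coproducts in $\mathcal E_C$ are pushouts under $\Sigma^{-1}C$. The functor $s$ preserves them, since it takes the cofiber of the map from $\Sigma^{-1}C$. Thus

$$e^n=(Q^n\rightarrowtail P^n\to C),\qquad P^n=P^{\oplus(n+1)}.$$

Each coface $Q^n\to Q^{n+1}$ has cofiber $P$. By (2) it is equivalent to the inclusion $Q^n\to Q^n\oplus P$. The corresponding coface $P^n\to P^{n+1}$ is its pushout.

Apply Lemma 6.2 to $e\in\mathcal E_C$ and to $P\in\mathcal V$, and then use (4). We find that

$$\mathcal D\simeq\operatorname{Fun}_{\mathcal V}(\mathcal V,\mathcal D)\simeq\lim_{n}\operatorname{Mod}_{H_{P^n}}(\mathcal D),$$

and that $s^*$ and $t^*$ land in the full subcategory

$$\mathcal L=\lim_n\operatorname{Mod}_{H_{Q^n}}(\mathcal D)\subset\operatorname{Fun}_{\mathcal V}(\mathcal E_C,\mathcal D).$$

The transition functors are extensions of scalars. Both limits may be computed using only the injective maps in $\Delta$ [HTT, 6.5.3.7]. The functor $s^*:\mathcal D\to\mathcal L$ is the limit of the restriction functors along $H_{Q^n}\to H_{P^n}$.

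These restriction functors have right adjoints $\operatorname{Hom}_{H_{Q^n}}(H_{P^n},-)$. By the description of the cofaces, the base change map for a coface is the canonical map

$$\operatorname{Hom}_{H_{Q^n}}(H_{P^n},M)\otimes H_P\to\operatorname{Hom}_{H_{Q^n}}(H_{P^n},M\otimes H_P).$$

It is an equivalence because $H_P$ is dualizable. Therefore $s^*$ has a right adjoint $\rho:\mathcal L\to\mathcal D$, which is computed degreewise [HA, 4.7.4.18].

Set $\Theta_C=\rho t^*$. This functor represents transfers, and so is independent of $e$. In degree zero we have

$$H_P\otimes\Theta_Cm'\simeq\operatorname{Hom}_{H_Q}(H_P,H_Q\otimes m')$$

as $H_P$-modules, and under this equivalence $H_P\otimes\tau^\flat$ is the adjoint of $\tau_e$.

Now extend scalars along $H_P\to\mathbf 1$ and use Corollary 5.4. This gives

$$\Theta_C\simeq\omega_P\otimes\omega_Q^{-1}\otimes-,$$

which is an autoequivalence. Finally, $H_P\otimes-$ is conservative because $\mathbf 1$ is a retract of $H_P$. This proves the last assertion. ∎

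Call a transfer *nondegenerate* if $\tau^\flat$ is an equivalence. By the proposition, this can be tested on any one presentation.

**Corollary 6.4.** *Consider the space of triples $(m,m',\tau)$, where $\tau$ is a nondegenerate transfer along $C$ from $m$ to $m'$. Both of its projections to $\mathcal D^\simeq$ are equivalences.* ∎

## 7. Exhibition of the transfers as a local system

The category $\mathcal V=N_0$ acts on each $N_n$ through the degeneracies, and it acts trivially on $S_n$. For a simplicial space $T$ over $S$, define a $\mathcal V$-module

$$\mathcal B_T=\|N\times_ST\|.$$

The functor $T\mapsto\mathcal B_T$ preserves colimits, and $\mathcal B_{\Delta^0}\simeq\mathcal V$.

Let $\widetilde S=S\times_{|S|}*$, a simplicial space with contractible realization. Categories over the space $|S|$ are the same as functors from $|S|$ to categories, so passing to the fiber over the base point preserves colimits. Proposition 3.2 therefore gives an equivalence of $\mathcal V$-modules

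$$\mathcal B_{\widetilde S}\simeq\widetilde{\mathcal B}.\tag{5}$$

For a simplex $\sigma:\Delta^n\to S$, let $N(\sigma)$ be the fiber of $N_n\to S_n$ over $\sigma$. A chain in $N(\sigma)$ is recovered from the extension $W_n\to W_0\to C_{0n}$ by the formula $W_i=W_0\times_{C_{0n}}C_{in}$. Conversely, this formula produces a chain from any extension. Hence

$$N(\sigma)\simeq\mathcal E_{C_{0n}}.\tag{6}$$

For $n\geq1$, let $U^n\subset\Delta^n$ be the union of the faces opposite the vertices $0$ and $n$.

**Lemma 7.1.** *Let $\sigma:\Delta^n\to S$ be a simplex.*

1. *If $n=1$, then linear functors $\mathcal B_{\Delta^1}\to\mathcal D$ correspond to triples $(m_0,m_1,\tau)$, where $\tau$ is a transfer along $C_{01}$ from $m_0$ to $m_1$.*
2. *If $n\geq2$, then $\mathcal B_{U^n}\to\mathcal B_{\Delta^n}$ is an equivalence.*

*Proof.* The functors $\alpha^*:N(\sigma)\to N(\alpha^*\sigma)$, for $\alpha:[k]\to[n]$, give a square of simplicial $\mathcal V$-modules

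$$\begin{array}{ccc}N(\sigma)\times U^n&\longrightarrow&N\times_SU^n\\ \downarrow&&\downarrow\\ N(\sigma)\times\Delta^n&\longrightarrow&N\times_S\Delta^n.\end{array}$$

We check that it is a pushout over each simplex $\alpha$ of $\Delta^n$. If $\alpha$ lies in $U^n$, then both vertical maps are equivalences. Otherwise the top row is empty and the image of $\alpha$ contains $0$ and $n$, so the bottom map is an equivalence by (6).

Applying $\|-\|$ shows that $\mathcal B_{U^n}\to\mathcal B_{\Delta^n}$ is a pushout of

$$N(\sigma)\times\|U^n\|\to N(\sigma)\times[n].$$

For $n=1$, the category $\|U^1\|$ consists of two points, which gives (1). For $n\geq2$, the category $\|U^n\|$ is the pushout of $[0,n-1]$ and $[1,n]$ along $[1,n-1]$. This pushout is $[n]$, which gives (2). ∎

In particular, a linear functor $\mathcal B_T\to\mathcal D$ assigns a transfer to every edge of $T$.

**Lemma 7.2.** *Let $\sigma$ be a $2$-simplex of $S$, and let $F:\mathcal B_{\Delta^2}\to\mathcal D$ be a linear functor, with transfers $\tau_{01},\tau_{12},\tau_{02}$. Suppose that $\tau_{12}$ is nondegenerate. Then $\tau_{01}$ is nondegenerate if and only if $\tau_{02}$ is.*

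*Proof.* By (6), a presentation of $C_{02}$ determines a chain $W_0\leftarrowtail W_1\leftarrowtail W_2$ in $N(\sigma)$ with $W_0,W_2\in\mathcal A$. The connective object $W_1$ is the fiber of $W_0\to C_{01}$, so it lies in $\mathcal A$ by Lemma 3.1(1). The chain therefore contains presentations of all three complexes $C_{ij}$.

The slice of $N(\sigma)$ under this chain is $\mathcal V_{W_2/}$. Restrict the composite $N(\sigma)\times[2]\to\mathcal B_{\Delta^2}\to\mathcal D$ to this slice and use (4). As a map of $H_{W_2}$-modules, the component of $\tau_{02}$ is then the composite

$$H_{W_0}\otimes m_0\to H_{W_1}\otimes m_1\to H_{W_2}\otimes m_2$$

of the components of $\tau_{01}$ and $\tau_{12}$. The result follows from Lemma 5.2 and Proposition 6.3. ∎

Let $Y(T)\subset\operatorname{Map}_{\mathcal V}(\mathcal B_T,\mathcal D)$ be the union of the components whose functors assign a nondegenerate transfer to every edge of $T$. Up to homotopy, every edge of a colimit of simplicial spaces comes from one of its terms. Hence $Y$ takes colimits to limits. A degenerate edge is assigned an identity transfer, which satisfies the condition, so $Y(\Delta^0)\simeq\mathcal D^\simeq$.

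**Proposition 7.3.** *For every simplex $\Delta^n\to S$, restriction to any vertex is an equivalence $Y(\Delta^n)\to\mathcal D^\simeq$.*

*Proof.* For $n=1$, this is Lemma 7.1(1) together with Corollary 6.4.

Let $n\geq2$. The only edge of $\Delta^n$ outside $U^n$ is the edge from $0$ to $n$. By Lemma 7.2, applied to the face $\{0,1,n\}$, its transfer is nondegenerate whenever those of $U^n$ are. Combining this with Lemma 7.1(2), we get

$$Y(\Delta^n)\simeq Y(U^n)\simeq Y(\Delta^{[0,n-1]})\times_{Y(\Delta^{[1,n-1]})}Y(\Delta^{[1,n]}).$$

By induction, both maps in this fiber product are equivalences. Hence so are both projections from $Y(\Delta^n)$. Every vertex lies in one of the two faces, and the claim follows. ∎

*Proof of Proposition 4.2.* We first show that, under (5), the space of Frobenius functors is $Y(\widetilde S)$.

An edge of $\widetilde S$ is a complex $C\in\mathcal W$ together with an initial vertex $\xi\in K$. If $C=P\in\mathcal A$, then the component of its transfer at the presentation $0\rightarrowtail P$ is $F(\lambda_P)$. So $F$ is Frobenius exactly when the transfers along objects of $\mathcal A$ are nondegenerate.

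Suppose that this holds, and let $C$ be arbitrary, with presentation $Q\rightarrowtail P$. The chain $P\leftarrowtail Q\leftarrowtail0$ defines a $2$-simplex of $S$ with

$$C_{01}=C,\qquad C_{12}=Q,\qquad C_{02}=P.$$

It lifts to $\widetilde S$ with any prescribed initial vertex. By Lemma 7.2, the transfer along $C$ is nondegenerate as well. This identifies the two spaces.

Now write $\widetilde S$ as the colimit of its simplices. Then

$$Y(\widetilde S)\simeq\lim_{\Delta^n\to\widetilde S}Y(\Delta^n).$$

By Proposition 7.3, every map in this diagram is an equivalence. The diagram is thus a local system on the classifying space of the category of simplices of $\widetilde S$. That space is $|\widetilde S|$, which is contractible. Hence restriction to the vertex $0\in K=\widetilde S_0$ is an equivalence $Y(\widetilde S)\to\mathcal D^\simeq$. ∎
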